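\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{uconjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\ind}{\!\uparrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Hemmer conjectured that, in characteristic $p>3$, every indecomposable self-dual module for a symmetric group with a Specht filtration has trivial source. We show that the conjecture holds in a block if and only if the block has weight at most one. Every other block contains infinitely many counterexamples, and classifying them includes classifying pairs of symmetric matrices up to similarity. Every such block also contains a counterexample that lifts to characteristic zero. We finish with a counterexample for $S_{2p}$ whose ordinary character is multiplicity-free.
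\end{abstract}

\title{Self-dual modules with Specht filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{Keywords:} symmetric group, Specht filtration, self-dual module, trivial source, multiplicity-free character

\bigskip

The self-dual modules with Specht filtrations have been proposed as the analogue for symmetric groups of the tilting modules for general linear groups. The hope was that, like tilting modules, they could be listed. The three theorems below show that this is so in blocks of weight at most one, and that it fails badly in all other blocks.

Throughout, $F$ is an algebraically closed field of characteristic $p>3$, and modules are finite-dimensional. We follow James \cite{James} in writing $S^\lambda$ for the Specht module and $\chi^\lambda$ for the ordinary character labelled by a partition $\lambda$. A \emph{Specht filtration} is a filtration whose factors are Specht modules, and a \emph{dual Specht filtration} is one whose factors are their duals. We write $\uparrow$ for induction and $\boxtimes$ for the outer tensor product. A block of $FS_n$ is labelled by a $p$-core $\gamma$ and a \emph{weight} $w$, where $n=|\gamma|+pw$. An indecomposable module has \emph{trivial source} if it is a summand of a permutation module. It is a \emph{signed Young module} if it is a summand of a module induced from a $1$-dimensional module for a Young subgroup.

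Signed Young modules are self-dual and have Specht filtrations. Hemmer \cite{Hemmer06} proved that every simple Specht module is a signed Young module, and conjectured the same for every indecomposable self-dual module with a Specht filtration. Work of Paget \cite{Paget} and Wildon on the permutation module for $S_{2p}$ on the cosets of $S_2\wr S_p$ showed that this was too restrictive. Their example still has trivial source, and Hemmer replaced his conjecture with the following \cite[\S 7]{Hemmer07}.

\begin{uconjecture}[Hemmer]
Every indecomposable self-dual $FS_n$-module with a Specht filtration has trivial source.
\end{uconjecture}

As he observed, it would follow that there are only finitely many such modules for each $n$. He also found $FS_p$-modules with both kinds of filtration and non-trivial source, but none of them is self-dual \cite[\S 4]{Hemmer07}. Wildon \cite[Theorem~3]{Wildon09} later showed that, for $n\ge 66$, every summand of a permutation module with multiplicity-free ordinary character is self-dual and has a Specht filtration. These further examples agree with the conjecture, and we know of no earlier counterexample. Our first theorem decides it in each block.

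\begin{theorem}\label{thm:blocks}
Let $B$ be a block of $FS_n$ of weight $w$, and let $\mathcal{S}$ be the set of isomorphism classes of indecomposable self-dual $B$-modules with a Specht filtration. The following are equivalent:
\begin{enumerate}
\item[(a)] $w\le 1$;
\item[(b)] every member of $\mathcal{S}$ is a signed Young module;
\item[(c)] every member of $\mathcal{S}$ has trivial source;
\item[(d)] $\mathcal{S}$ is finite.
\end{enumerate}
In particular, Hemmer's conjecture holds for $FS_n$ if and only if $n<2p$.
\end{theorem}

We prove this in \S 1. The main implication comes from our second theorem, which shows that the modules with both kinds of filtration form a wild class, in a way that respects duality. Call a pair $(X,Y)$ of $r\times r$ matrices over $F$ \emph{indecomposable} if $F^r$ is not the direct sum of two non-zero subspaces invariant under both matrices. Two pairs are \emph{similar} if they are simultaneously conjugate.

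\begin{theorem}\label{thm:wild}
Let $B$ be a block of $FS_n$ of weight at least $2$. To each indecomposable pair $(X,Y)$ of $r\times r$ matrices one can assign an indecomposable $B$-module $M(X,Y)$, of dimension at most a constant times $r$, such that:
\begin{enumerate}
\item[(i)] $M(X,Y)$ has a Specht filtration and a dual Specht filtration;
\item[(ii)] $M(X,Y)$ has vertex $C_p\times C_p$ and does not have trivial source;
\item[(iii)] $M(X,Y)\cong M(X',Y')$ if and only if $(X,Y)$ and $(X',Y')$ are similar;
\item[(iv)] $M(X,Y)^\star\cong M(X^t,Y^t)$.
\end{enumerate}
\end{theorem}

Thus every indecomposable pair of symmetric matrices gives a counterexample. For instance, take $X$ diagonal with distinct diagonal entries and $Y$ symmetric with no zero entry. Such a pair is indecomposable, and is similar to only finitely many others of the same form. So we get families of counterexamples depending on $r(r+3)/2$ parameters, for every $r$, already when $n=2p$.

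The example in \cite[\S 4]{Hemmer07} does not lift to characteristic zero, so one might try to rescue the conjecture by assuming that a lift exists. Let $\cO$ be the ring of Witt vectors of $F$.

\begin{theorem}\label{thm:lift}
Every block of $FS_n$ of weight at least $2$ contains an indecomposable module which has a Specht filtration, is the reduction of a self-dual $\cO S_n$-lattice, and does not have trivial source.
\end{theorem}

In \S 4 we show that when $n=2p$ the lattice may be chosen to have the multiplicity-free character
\[ \chi^{(p+2,1^{p-2})}+\chi^{(p,2,1^{p-2})}+\chi^{(p-1,1^{p+1})}, \]
and that its reduction has just the three corresponding Specht factors.

The strategy is taken from \cite[\S 3]{Wildon09}. There Specht filtrations are found by twisting with the sign representation, inducing from Young subgroups and passing to summands. A summand of a self-dual module is then shown to be self-dual because no other summand could be its dual. We apply this to the exterior powers of a self-dual lattice for $S_p\times S_p$ which has a multiplicity-free character but is not a permutation lattice, and we twist just one of the two factors. The families in Theorem~\ref{thm:wild} come from deforming these exterior powers. The operators that we deform belong to the complex of hook Specht modules studied by Hamernik \cite{Hamernik}.

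\section{Proof of Theorem~\ref{thm:blocks}}

Signed Young modules have trivial source, and a finite group has only finitely many trivial source modules. Hence (b) implies (c), and (c) implies (d). The case $r=1$ of Theorem~\ref{thm:wild}, which is proved independently in \S 2, shows that (d) implies (a).

Assume (a). Indecomposable projective modules are Young modules. A simple module with a Specht filtration is a simple Specht module, and so is a signed Young module by \cite{Hemmer06}. It is therefore enough to show that an indecomposable $B$-module $M$ which is neither simple nor projective cannot be self-dual.

If $M$ exists then $w=1$, and the Brauer tree of $B$ is a line with $p-1$ edges and no exceptional vertex. So the simple modules can be numbered $D_1,\ldots,D_{p-1}$ in such a way that the projective cover of $D_i$ has Loewy layers
\[ D_i,\qquad D_{i-1}\oplus D_{i+1},\qquad D_i, \]
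where $D_0=D_p=0$ (see \cite[Chapter~V]{Alperin}). It follows that $\rad^2M=0$ and $\rad M=\soc M$.

Write the projective cover of $M$ as $P_0\oplus P_1$, where the top of $P_k$ involves only the $D_i$ with $i\equiv k$ mod $2$. Let $M_k$ be the image of $P_k$. Then $M_0\cap M_1$ lies in both $\rad M_0$ and $\rad M_1$, and these have no composition factor in common. Hence $M=M_0\oplus M_1$, and so $M$ is $M_0$ or $M_1$. The top and socle of $M$ are therefore not isomorphic. Since simple $FS_n$-modules are self-dual, $M\not\cong M^\star$. \qed

\section{Proof of Theorem~\ref{thm:wild}}

We shall use four known facts about Specht modules.

\begin{proposition}\label{prop:known}\
\begin{enumerate}
\item[(i)] $(S^\lambda)^\star\otimes\sgn\cong S^{\lambda'}$, where $\lambda'$ is the conjugate of $\lambda$.
\item[(ii)] Over any commutative ring, $\Lambda^iS^{(n-1,1)}\cong S^{(n-i,1^i)}$ for $0\le i<n$.
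\item[(iii)] $(S^\lambda\boxtimes S^\mu)\ind^{S_n}$ has a Specht filtration, with factors given by the Littlewood--Richardson rule.
\item[(iv)] A direct summand of an $FS_n$-module with a Specht filtration has a Specht filtration. The multiplicities of the factors do not depend on the filtration.
\end{enumerate}
\end{proposition}

These are proved in \cite[Theorem~8.15]{James}, \cite[\S 5]{GLW}, \cite{JP} and \cite{HN} respectively. Part (iv) needs $p>3$. By (iii) and (iv), projective $FS_n$-modules have Specht filtrations.

\subsection{A self-dual module for $S_p\times S_p$}

Let $H=S_p\times S_p\le S_{2p}$, and let $\eps$ be the $FH$-module $F\boxtimes\sgn$. Let $E=E_1\oplus E_2$ be the natural permutation module, where $E_1$ has basis $e_1,\ldots,e_p$ and $E_2$ has basis $e_{p+1},\ldots,e_{2p}$. Give $E$ the $H$-invariant form for which this basis is orthogonal and
\[ \langle e_i,e_i\rangle=\begin{cases}1&\text{if $i\le p$,}\\-1&\text{if $i>p$.}\end{cases} \]
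Let $u_k$ be the sum of the basis vectors of $E_k$, and put $v=u_1+u_2$. Since $\langle v,v\rangle=0$, we may define
\[ D=v^\perp/\langle v\rangle. \]
The equation $\langle v,v\rangle=0$ holds already over $\mathbf{Z}$, so $D$ is the reduction of a unimodular lattice of rank $2p-2$.

\begin{lemma}\label{lem:D}
Each module $\Lambda^mD\otimes\eps$ is filtered by outer tensor products of Specht modules.
\end{lemma}

\begin{proof}
Let $S=S^{(p-1,1)}$. Projection from $v^\perp$ onto $E_2$ gives an exact sequence
\begin{equation}\label{eq:D}
0\to S\boxtimes F\to D\to F\boxtimes S^\star\to 0,
\end{equation}
because $E_2/\langle u_2\rangle\cong S^\star$. So $\Lambda^mD$ is filtered by the modules $\Lambda^iS\boxtimes(\Lambda^jS)^\star$ with $i+j=m$. Now apply Proposition~\ref{prop:known}(i) and (ii).
\end{proof}

\subsection{Deforming the exterior powers}

On the exterior algebra $\Lambda E$, let $d_k$ be left multiplication by $u_k$, and let $\partial_k$ be contraction with $\langle u_k,-\rangle$. These operators commute with $H$, and $\partial_k$ is adjoint to $d_k$ for the form induced on $\Lambda E$. Over $F$ all the products $\langle u_k,u_l\rangle$ vanish, so the four operators anticommute and square to zero. Thus $\Lambda E$ is a module for the exterior algebra $\Xi$ on the symbols $d_1,\partial_1,d_2,\partial_2$. We grade $\Xi$ by giving $d_k$ degree $1$ and $\partial_k$ degree $-1$.

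Let $\cW$ be the following category. An object is a finite-dimensional graded vector space $W=W_1\oplus W_3\oplus W_5$ with commuting linear maps $a,b,c$, of degrees $0,-2,2$ respectively, such that $a$ is unipotent and $bc=0$. A morphism is a linear map of degree $0$ commuting with $a$, $b$ and $c$. We set $W_m=0$ for all other $m$. The \emph{dual} $W^\vee$ has graded pieces $W_m^\star$ and operators $a^t,c^t,b^t$, in that order.

Grade $\Lambda E\otimes W$ by placing $\Lambda^kE\otimes W_m$ in degree $k-m$. The operators
\begin{align*}
\delta&=d_1\otimes1+d_2\otimes a+\partial_2\otimes b,\\
\delta'&=\partial_1\otimes1+\partial_2\otimes a+d_2\otimes c
\end{align*}
have degrees $1$ and $-1$. Since $a,b,c$ commute, $\delta$ and $\delta'$ anticommute and square to zero. We define $FH$-modules
\[ T(W)=\delta\delta'\bigl((\Lambda E\otimes W)_1\bigr),\qquad N(W)=T(W)\otimes\eps. \]

\begin{lemma}\label{lem:T}
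Let $W\in\cW$.
\begin{enumerate}
\item[(i)] $T$ is an exact functor, and $T(W)$ is naturally isomorphic to the degree $1$ part of $(\Lambda E\otimes W)/(\operatorname{im}\delta+\operatorname{im}\delta')$.
\item[(ii)] If $W_1\ne0$ then the restriction of $T(W)$ to $1\times S_p$ has a trivial summand.
\item[(iii)] $N(W)$ is filtered by outer tensor products of Specht modules.
\item[(iv)] $N(W)^\star\cong N(W^\vee)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a complement $U$ to $\langle u_1\rangle$ in $E_1\cap u_1^\perp$, so that $E_1=\langle e_1,u_1\rangle\oplus U$. Put $J=e_1\wedge\Lambda U$. For $y\in\Lambda U$, the operators $d_1$, $\partial_1$ and $d_1\partial_1$ send $e_1\wedge y$ to $u_1\wedge e_1\wedge y$, $y$ and $u_1\wedge y$. Hence
\begin{equation}\label{eq:free}
\Lambda E_1=J\oplus d_1J\oplus\partial_1J\oplus d_1\partial_1J .
\end{equation}
The graded subspace $\tilde J=(J\wedge\Lambda E_2)\otimes W$ is stable under $\delta-d_1$ and $\delta'-\partial_1$. By \eqref{eq:free} and unitriangularity, the map
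\begin{equation}\label{eq:triangular}
\tilde J^{\,\oplus4}\to\Lambda E\otimes W,\qquad (y_0,y_1,y_2,y_3)\mapsto y_0+\delta y_1+\delta'y_2+\delta\delta'y_3
\end{equation}
is bijective. Therefore $\ker\delta\delta'=\operatorname{im}\delta+\operatorname{im}\delta'$, and $\delta\delta'$ is a linear isomorphism from $\tilde J_1$ to $T(W)$, natural in $W$. This proves (i). The isomorphism commutes with $1\times S_p$, and $\tilde J_1$ has the summand $(e_1\wedge U)\otimes W_1$, on which this group acts trivially. This proves (ii).

The maps $a-1$, $b$, $c$ are commuting, homogeneous and nilpotent. So $W$ is filtered by $1$-dimensional objects on which they vanish. For such an object, in degree $m$, the operator $\delta$ is multiplication by $v$ and $\delta'$ is contraction with $\langle v,-\rangle$. Its image under $T$ is
\[ v\wedge\Lambda^m(v^\perp)\cong\Lambda^mD. \]
Part (iii) now follows from (i) and Lemma~\ref{lem:D}.

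Finally, the form on $\Lambda E$ identifies the dual of $(\Lambda E\otimes W)_k$ with $(\Lambda E\otimes W^\vee)_k$. The transposes of $\delta$ and $\delta'$ are then the operators $\delta'$ and $\delta$ for $W^\vee$, so the transpose of $\delta\delta'$ is $\delta\delta'$. The dual of the image of a map is the image of its transpose, and (iv) follows.
\end{proof}

\subsection{Homomorphisms}

We must show that $W$ can be recovered from $T(W)$. For $1\le i,j\le p-1$ let
\[ P_{ij}=\Lambda^iE_1\wedge\Lambda^jE_2\subseteq\Lambda E. \]
In this subsection all pairs of indices are understood to lie in this range. Each $P_{ij}$ is induced from a subgroup of order prime to $p$, and so is projective.

Let $\Theta$ be the quotient of $\Xi\otimes W$ by the images of $\delta$ and $\delta'$, acting on the left. It is a right $\Xi$-module. Write $[x]$ for the class of $1\otimes x$. The argument giving \eqref{eq:triangular} shows that $\Theta$ is the direct sum of $[W]$, $[W]d_2$, $[W]\partial_2$ and $[W]z$, where $z=d_2\partial_2$, and that each summand is a copy of $W$. By the definitions of $\delta$ and $\delta'$,
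\begin{equation}\label{eq:relations}
[x]d_1=-[ax]d_2-[bx]\partial_2,\qquad [x]\partial_1=-[ax]\partial_2-[cx]d_2 .
\end{equation}
In particular, each of the four generators of $\Xi$ annihilates $[W]z$.

\begin{lemma}\label{lem:Theta}
Let $s=i+j$. Then $\Hom_{FH}(P_{ij},T(W))$ is naturally isomorphic to
\[ \Theta_{ij}=\begin{cases}[W_{s-1}]\oplus[W_{s-1}]z&\text{if $s$ is even,}\\ [W_s]d_2\oplus[W_{s-2}]\partial_2&\text{if $s$ is odd.}\end{cases} \]
If a monomial $\xi\in\Xi$ maps $P_{kl}$ into $P_{ij}$, then composition with $\xi$ corresponds to right multiplication by $\xi$, from $\Theta_{ij}$ to $\Theta_{kl}$.
\end{lemma}

\begin{proof}
The module $\Lambda^iE_1$ is projective, with ordinary character $\chi^{(p-i+1,1^{i-1})}+\chi^{(p-i,1^i)}$. The ordinary character of $\Lambda E_1$ contains every hook character twice. Hence $\Hom_{FH}(P_{ij},\Lambda E)$ has dimension $4\cdot4=16$.

Restriction gives a map of left $\Xi$-modules $\Xi\to\Hom_{FH}(P_{ij},\Lambda E)$. Every non-zero left ideal of $\Xi$ contains $d_1\partial_1d_2\partial_2$, and this element is non-zero on $P_{ij}$ by \eqref{eq:free} and its analogue for $E_2$. So the map is an isomorphism.

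Now apply the exact functor $\Hom_{FH}(P_{ij},-)$ to the description of $T(W)$ in Lemma~\ref{lem:T}(i). We obtain the part of $\Theta$ spanned by the elements $[x]\xi$ with $x\in W_m$ and $s+\deg\xi-m=1$. This is $\Theta_{ij}$. The last assertion is clear from the construction.
\end{proof}

\begin{proposition}\label{prop:embed}
Let $W,\tilde W\in\cW$. If $W$ is indecomposable then so is $T(W)$. If $T(W)\cong T(\tilde W)$ then $W\cong\tilde W$.
\end{proposition}

\begin{proof}
A homomorphism $f:T(W)\to T(\tilde W)$ induces maps $f_{ij}:\Theta_{ij}\to\tilde\Theta_{ij}$ which commute with the right multiplications in Lemma~\ref{lem:Theta}. When $s=i+j$ is even, define $g_{ij}:W_{s-1}\to\tilde W_{s-1}$ by
\[ f_{ij}[x]\in[g_{ij}x]+[\tilde W]z. \]
Since $z$ maps $P_{ij}$ into itself, $f_{ij}([x]z)=[g_{ij}x]z$. From \eqref{eq:relations} and $bc=0$ we find
\begin{align*}
[x]d_1\partial_1&=[a^2x]z, & [x]d_1\partial_2&=-[ax]z,\\
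[x]d_1d_2&=[bx]z, & [x]\partial_1\partial_2&=-[cx]z.
\end{align*}
These four multiplications take $\Theta_{ij}$ to $\Theta_{ij}$, $\Theta_{i-1,j+1}$, $\Theta_{i-1,j-1}$ and $\Theta_{i+1,j+1}$ respectively. Applying $f$ gives
\begin{align*}
g_{ij}\,a^2&=\tilde a^2g_{ij}, & g_{i-1,j+1}\,a&=\tilde a\,g_{ij},\\
g_{i-1,j-1}\,b&=\tilde b\,g_{ij}, & g_{i+1,j+1}\,c&=\tilde c\,g_{ij},
\end{align*}
whenever the indices are in range.

If $q$ is a large power of $p$ then $a=(a^2)^{(q+1)/2}$, and likewise for $\tilde a$. So the first equation gives $g_{ij}a=\tilde ag_{ij}$. The second then shows that $g_{ij}$ depends only on $i+j$. The pairs $(1,1)$, $(2,2)$, $(3,3)$ are in range, so the last two equations show that
\[ \rho(f)=g_{11}\oplus g_{22}\oplus g_{33} \]
is a morphism $W\to\tilde W$. The map $\rho$ is linear, respects composition, and satisfies $\rho(T(g))=g$. This proves the second statement.

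For the first it suffices to show that an endomorphism $f$ of $T(W)$ with $\rho(f)=0$ satisfies $f^2=0$. If $s$ is even then $f_{ij}$ maps $\Theta_{ij}$ into $[W]z$ and kills $[W_{s-1}]z$, so $f_{ij}^2=0$.

Let $s$ be odd. We claim that $\Theta_{ij}$ is spanned by the images of the neighbouring spaces $\Theta_{i\pm1,j}$ and $\Theta_{i,j\pm1}$ under the generators of $\Xi$. If $j\le p-2$ then $[W_s]d_2=\Theta_{i,j+1}d_2$, and if $j\ge2$ then $[W_{s-2}]\partial_2=\Theta_{i,j-1}\partial_2$. If $j=1$ then $i\ge 2$, and by \eqref{eq:relations} the missing summand is covered, modulo the other, by $\Theta_{i-1,j}\partial_1$. If $j=p-1$ then $i\le p-2$, and we use $\Theta_{i+1,j}d_1$ in the same way. This proves the claim. Since $f$ maps the neighbouring spaces into $[W]z$, which the generators annihilate, $f_{ij}=0$.

So $f^2$ kills the image of every map $P_{ij}\to T(W)$. These images span $T(W)$, because $T(W)$ is a quotient of a direct sum of copies of $\Lambda E$, and $\Lambda^0E_k$ and $\Lambda^pE_k$ are quotients of $\Lambda^1E_k$ and $\Lambda^{p-1}E_k$. Hence $f^2=0$.
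\end{proof}

Let $Q=C_1\times C_2$ be the Sylow $p$-subgroup of $H$ in which $C_1$ is generated by $(1,\ldots,p)$ and $C_2$ by $(p+1,\ldots,2p)$. Let $\sigma\in S_p\wr S_2$ interchange the two factors of $H$. We call $W\in\cW$ \emph{admissible} if it is indecomposable and $W_1\ne0$.

\begin{lemma}\label{lem:vertex}
Let $W$ and $\tilde W$ be admissible. Then $N(W)$ has vertex $Q$ and does not have trivial source. Moreover $N(W)\not\cong N(\tilde W)^\sigma$.
\end{lemma}

\begin{proof}
We first show that $T(W)$ is not an outer tensor product. Let $2i-1$ be the greatest degree in which $W$ is non-zero. Then $i+1\le4\le p-1$. By Lemma~\ref{lem:Theta}, $\Theta_{i,i+1}$ and $\Theta_{i+1,i}$ are non-zero, while $\Theta_{i+1,i+1}=0$. This cannot happen for an outer tensor product, since for such a module $\dim\Theta_{kl}$ is a function of $k$ times a function of $l$. Hence $N(W)$ is not an outer tensor product either.

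By Lemma~\ref{lem:T}(ii), the restriction of $N(W)$ to $C_2$ is not projective. So by Mackey's formula its vertex is $C_2$ or $Q$. If the vertex is $C_2$ then $N(W)$ is a summand of $FS_p\boxtimes U'$ for some module $U'$. If the vertex is $Q$ and the source is trivial then $N(W)$ is a summand of $F\ind_{C_1}^{S_p}\boxtimes F\ind_{C_2}^{S_p}$. Outer tensor products of indecomposable modules are indecomposable, as $F$ is algebraically closed. So in either case $N(W)$ is an outer tensor product, a contradiction.

For the last statement, note that $\Lambda^{p-1}E_k\cong E_k\otimes\sgn$, and so $(P_{11}\otimes\eps)^\sigma\cong P_{p-1,p-1}\otimes\eps$. By Lemma~\ref{lem:Theta},
\begin{align*}
\Hom_{FH}(P_{11}\otimes\eps,N(W))&\cong\Theta_{11}\ne0,\\
\Hom_{FH}(P_{11}\otimes\eps,N(\tilde W)^\sigma)&\cong\tilde\Theta_{p-1,p-1}=0,
\end{align*}
the latter because $2p-3>5$.
\end{proof}

\subsection{Induction to $S_n$}\label{sub:induce}

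Let $B$ have $p$-core $\gamma$ and weight $w\ge2$, and put $l=n-2p$. Fix an indecomposable projective $FS_l$-module $R$ in the block with core $\gamma$ and weight $w-2$. Being the projective cover of a self-dual simple module, $R$ is self-dual. Let
\[ L=H\times S_l,\qquad K=(S_p\wr S_2)\times S_l,\qquad Z(W)=N(W)\boxtimes R. \]

\begin{proposition}\label{prop:Green}
If $W$ is admissible then
\[ Z(W)\ind_L^{S_n}=M(W)\oplus M', \]
where $M(W)$ is indecomposable with vertex $Q$, and each indecomposable summand of $M'$ is projective or has a vertex generated by a $p$-cycle. The module $M(W)$ lies in $B$, has a Specht filtration, and does not have trivial source. Moreover $M(W)^\star\cong M(W^\vee)$, and $M(W)$ determines $W$ up to isomorphism.
\end{proposition}

\begin{proof}
The module $Z=Z(W)$ is indecomposable with vertex $Q$. The restriction of $Z\ind^K$ to $L$ is $Z\oplus Z^\sigma$, and $Z\not\cong Z^\sigma$ by Lemma~\ref{lem:vertex}. Hence $Z\ind^K$ is indecomposable, with vertex $Q$.

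Since $K$ contains $N_{S_n}(Q)$, we may define $M(W)$ to be the Green correspondent of $Z\ind^K$ (see \cite[\S 11]{Alperin}). Each indecomposable summand of its complement $M'$ is projective relative to some $Q\cap Q^g$ with $g\notin K$. If this intersection contained a product of two disjoint $p$-cycles, then $Q$ and $Q^g$ would have the same orbits, forcing $g\in K$. So it is trivial or generated by a $p$-cycle.

By Lemma~\ref{lem:T}(iii), $Z$ is filtered by outer tensor products of three Specht modules. So $M(W)$ has a Specht filtration by Proposition~\ref{prop:known}(iii) and (iv). By Lemma~\ref{lem:T}(iv), the dual of $Z(W)\ind^{S_n}$ is $Z(W^\vee)\ind^{S_n}$. Each of these induced modules has exactly one indecomposable summand with vertex $Q$, and so $M(W)^\star\cong M(W^\vee)$.

The module $N(W)$ is a summand of the restriction of $M(W)$ to $H$. So $M(W)$ does not have trivial source, by Lemma~\ref{lem:vertex}. If $M(W)\cong M(\tilde W)$ then $Z(W)\ind^K\cong Z(\tilde W)\ind^K$. Restricting to $H$, we see that $N(W)$ is isomorphic to $N(\tilde W)$ or to $N(\tilde W)^\sigma$. Lemma~\ref{lem:vertex} excludes the latter, and Proposition~\ref{prop:embed} gives $W\cong\tilde W$.

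It remains to identify the block. We have $N_{S_n}(Q)=N_{S_{2p}}(Q)\times S_l$, and the first factor has only one block. The Green correspondent of $M(W)$ in this group is a summand of the restriction of $Z\ind^K$, so as an $FS_l$-module it is a direct sum of copies of $R$. It therefore lies in the block $\beta$ of $N_{S_n}(Q)$ labelled by $\gamma$. By \cite[\S 14, Corollary~4]{Alperin}, $M(W)$ lies in $\beta^{S_n}$. The Brauer correspondence for symmetric groups preserves $p$-cores (see \cite{Broue} or \cite[\S 7]{Wildon10}), so $\beta^{S_n}=B$.
\end{proof}

\subsection{Pairs of matrices}

Given $r\times r$ matrices $X$ and $Y$, we define $W=W(X,Y)$ as follows. For $m=1,3,5$ let $W_m=V_m\oplus V_m'$, where each summand is a copy of $F^r$. Put $a=1+\alpha$, where $\alpha$, $b$, $c$ vanish on $V'=V_1'\oplus V_3'\oplus V_5'$ and their non-zero components are
\[ \begin{array}{llll}
\alpha: & V_1\xrightarrow{X}V_1', & V_3\xrightarrow{1}V_3', & V_5\xrightarrow{Y}V_5',\\
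b: & V_3\xrightarrow{1}V_1', & V_5\xrightarrow{1}V_3', & \\
c: & V_1\xrightarrow{1}V_3', & V_3\xrightarrow{1}V_5'. &
\end{array} \]
Any product of two of $\alpha,b,c$ is zero, so $W\in\cW$. Transposing the display shows that $W(X,Y)^\vee\cong W(X^t,Y^t)$.

The subspace $V'$ is the sum of the images of $b$ and $c$. So a morphism $g:W(X,Y)\to W(X',Y')$ preserves it, and induces matrices $h_m'$ on $V_m'$ and $h_m$ on $W_m/V_m'$. Commuting with $b$ gives $h_1'=h_3$ and $h_3'=h_5$. Commuting with $c$ gives $h_3'=h_1$ and $h_5'=h_3$. Commuting with $\alpha$ on $V_3$ gives $h_3'=h_3$. Thus all six matrices are equal, to $h$ say, and the remaining conditions are
\[ hX=X'h,\qquad hY=Y'h. \]
Every such $h$ comes from a morphism, and an endomorphism with $h=0$ has square zero. Hence $W(X,Y)$ is admissible when $(X,Y)$ is indecomposable, and $W(X,Y)\cong W(X',Y')$ if and only if the pairs are similar.

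Set $M(X,Y)=M(W(X,Y))$. Since $T$ is exact, the dimension of $Z(W(X,Y))\ind^{S_n}$ is a constant times $r$. Proposition~\ref{prop:Green} gives (ii), (iii), (iv) and the Specht filtration in (i). The dual Specht filtration follows from (iv). Theorem~\ref{thm:wild} is proved. \qed

\section{Proof of Theorem~\ref{thm:lift}}

Let $W$ be the $1$-dimensional object of $\cW$ in degree $1$. It is admissible, and $T(W)\cong D$. By Proposition~\ref{prop:Green} we need only show that $M=M(W)$ lifts to a self-dual lattice.

Let $\hat E$, $\hat D$ and $\hat\eps$ be defined as in \S 2.1, but over $\cO$, and let $\hat R$ be the projective lift of $R$. The lattice
\[ I=\bigl((\hat D\otimes\hat\eps)\boxtimes\hat R\bigr)\ind_L^{S_n} \]
is self-dual, and $I/pI=M\oplus M'$ in the notation of Proposition~\ref{prop:Green}.

The images of the vectors
\[ e_i+e_{p+1}\quad(1\le i\le p),\qquad e_j-e_{p+1}\quad(p+2\le j\le 2p-1) \]
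form a basis of $\hat D$ which is permuted by $S_p\times 1$. By symmetry, $\hat D$ also has a basis permuted by $1\times S_p$. Let $C\le S_n$ be generated by a $p$-cycle. A conjugate of $C$ either meets $L$ trivially or lies in one of its three factors. So by Mackey's formula the restriction of $I$ to $C$ is a permutation lattice. In particular $H^1(C,I)=0$.

The module $M'$ is projective relative to $C$, and its restriction to $C$ is a permutation module. It is therefore a summand of a direct sum of copies of $F\ind_C^{S_n}$ and $FS_n$. By \cite[\S 3.11]{Benson} it lifts to a summand $\hat M'$ of the corresponding permutation lattice. Shapiro's lemma gives $\Ext^1_{\cO S_n}(\hat M',I)=0$. Since $I$ and the permutation lattice are self-dual, also $\Ext^1_{\cO S_n}(I,\hat M')=0$.

It follows that the inclusion $M'\to I/pI$ and the projection $I/pI\to M'$ both lift to $\cO$. The composite of the lifts is an automorphism of $\hat M'$, by Nakayama's lemma. Hence $I=\hat M\oplus\hat M'$, where $\hat M$ is a lift of $M$. No other indecomposable summand of $I$ has a reduction with a summand of vertex $Q$, so $\hat M$ is self-dual. \qed

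\section{A multiplicity-free counterexample}

Take $n=2p$ in \S 3. If $Q\cap Q^g$ contains a $p$-cycle then $Q$ and $Q^g$ now have the same orbits. So $M'$ and $\hat M'$ are projective, and we can find $\hat M$ by removing the projective summands from $I$.

\begin{proposition}\label{prop:example}
When $n=2p$, the lattice $\hat M$ has character
\[ \chi^{(p+2,1^{p-2})}+\chi^{(p,2,1^{p-2})}+\chi^{(p-1,1^{p+1})}, \]
and $M$ has a Specht filtration with the three corresponding factors.
\end{proposition}

\begin{proof}
By \eqref{eq:D} and the rules of Young and Pieri, the character of $I$ is the sum of the character in the statement, the two defect zero characters $\chi^{(p-1,2,1^{p-1})}$ and $\chi^{(p+1,2,1^{p-3})}$, and
\[ \psi=\chi^{(p+1,1^{p-1})}+\chi^{(p,2,1^{p-2})}+\chi^{(p,1^p)}. \]
The main step is to find a projective summand with character $\psi$.

Let $V$ be the natural $\cO S_{2p}$-lattice, with $e_1,\ldots,e_{2p}$ now orthonormal. Since $\hat\eps\ind^{S_{2p}}\cong\Lambda^pV$, we have
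\[ (\hat E\otimes\hat\eps)\ind^{S_{2p}}\cong\Lambda^pV\otimes V. \]
The form induced from $\hat E$ has the orthogonal basis $e_A\otimes e_i$, where $A$ is a $p$-subset and $e_A$ is the corresponding exterior product. The norm $\eta(A,i)$ of this vector is $-1$ if $i\in A$ and $1$ otherwise. Define a homomorphism $\pi:\Lambda^pV\otimes V\to\Lambda^pV$ by $\pi(e_A\otimes e_i)=\eta(A,i)e_A$. Then
\[ I=\ker\pi/(\Lambda^pV\otimes v), \]
and the form descends to $I$.

Write $e=e_{2p}$ and $v_0=v-e$. Let $U$ be the $(p-1)$th exterior power of the orthogonal complement of $v_0$ in $\langle e_1,\ldots,e_{2p-1}\rangle$. This $\cO S_{2p-1}$-lattice is unimodular, since $2p-1$ is a unit. It is projective, since its character $\chi^{(p,1^{p-1})}$ has defect zero. So $P=U\ind^{S_{2p}}$ is projective and unimodular, and by the branching rule its character is $\psi$. Define homomorphisms $\Phi_1,\Phi_2:P\to\Lambda^pV\otimes V$ by
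\[ \Phi_1(y)=(v_0\wedge y)\otimes e,\qquad \Phi_2(y)=(e\wedge y)\otimes e\qquad(y\in U). \]
Their images are orthogonal, and they multiply the form by $2p-1$ and $-1$ respectively.

Let $\omega$ be the sum of all transpositions in $S_{2p}$. The class sum of transpositions acts on an irreducible representation by the sum of the contents of its partition. So $\omega$ has eigenvalues $p$, $0$, $-p$ on $P$, while the sum of the transpositions in $S_{2p-1}$ annihilates $U$. If $\iota_i$ denotes contraction with $e_i$, then for $y\in U$,
\[ \omega(e\wedge y)=\sum_{i<2p}e_i\wedge\bigl(y+(e-e_i)\wedge\iota_iy\bigr)=v_0\wedge y-(p-1)\,e\wedge y. \]
Since $\pi\Phi_1(y)=v_0\wedge y$ and $\pi\Phi_2(y)=-e\wedge y$, the homomorphism
\[ \Psi=\Phi_1+(\omega+p-1)\Phi_2 \]
maps $P$ into $\ker\pi$. For $y,y'\in P$ we have
\[ \langle\Psi y,\Psi y'\rangle=\bigl\langle\bigl(2p-1-(\omega+p-1)^2\bigr)y,\,y'\bigr\rangle. \]
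Every eigenvalue of the operator on the right is congruent to $-2$ modulo $p$. So $\Psi$ embeds $P$ in $I$ as a unimodular sublattice, which is therefore a direct summand.

After removing $P$ and the two summands of defect zero, we are left with $\hat M\oplus P'$, where $P'$ is projective, and this lattice has the character in the statement. Suppose $P'\ne0$. Its character is a proper subsum that vanishes on $2p$-cycles, so it is either $\chi^{(p,2,1^{p-2})}$ or the sum of the two hook characters. The first has positive defect. The second has degree $2\binom{2p-1}{p-2}$, which is prime to $p$. Neither is projective, so $P'=0$.

By Proposition~\ref{prop:known}(iii), the reductions of $I$ and $P$ have Specht filtrations with the factors given by their characters. The same is true of the summands of defect zero. The factors of $M$ now follow from Proposition~\ref{prop:known}(iv).
\end{proof}

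When $p=5$ this gives an indecomposable self-dual $FS_{10}$-module of dimension $616$, with Specht factors $S^{(7,1^3)}$, $S^{(5,2,1^3)}$ and $S^{(4,1^6)}$, which does not have trivial source. By Theorem~\ref{thm:blocks}, no symmetric group of smaller degree has a counterexample in any characteristic $p>3$.

\end{document}
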